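\documentclass{article}
\usepackage{amsmath,amssymb}
\def\bv{{\bf v}}\def\bff{{\bf f}}\def\bp{{\bf p}}\def\bq{{\bf q}}
\def\bu{{\bf u}}\def\bn{{\bf n}}\def\MM{{\cal M}}
\def\Tr{{\rm Tr}\,}\def\Re{{\rm Re}\,}

\begin{document}

\title{Wrong-sign scenarios with any number of Higgs doublets\\
and the two-photon width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Higgs boson whose Yukawa couplings have Standard-Model (SM) magnitudes may still have one of them with the wrong sign. In the Two-Higgs-Doublet Model this is revealed by the charged Higgs loop in $h\to\gamma\gamma$. With more doublets, several such loops can cancel.

We derive a lower bound on their sum for any number $N$ of doublets with a softly broken $Z_2$ symmetry, with or without CP violation. When the Yukawa couplings are exactly $\pm1$ in SM units and the gauge coupling approaches its SM value, complete cancellation requires a charged scalar lighter than 229~GeV for $N=3$ and 312~GeV for $N=4$, whatever the soft terms. Explicit models show that the bound is optimal for $N=3$ and nearly optimal for larger $N$. We also give the bound for finite experimental errors.
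\end{abstract}

\section{Introduction. Wrong-sign scenario}

Partial widths fix only the moduli of the Higgs couplings. Ginzburg, Krawczyk and Osland \cite{gko} showed that the Two-Higgs-Doublet Model (2HDM) can therefore imitate the SM with a Yukawa coupling of the right size and the wrong sign (their solutions $B$). For a wrong down-type sign the charged Higgs loop lowers the two-photon width by about 10\%, independently of the soft term, and a Photon Collider would see this. Ferreira, Gunion, Haber and Santos \cite{fghs} established the effect for the 125~GeV boson. The model with an added singlet was studied numerically in \cite{n2hdm}.

Three doublets allow more wrong-sign solutions \cite{das,c3hdm}, and the loops of their two charged scalars can cancel \cite{brs}. The non-decoupling results for many doublets in \cite{bd,frs} rest on symmetries of the quadratic terms, and are lost when general soft terms are admitted. The sum rules of \cite{bhrs} do not fix the sign of the summed loop. To our knowledge, no bound has been given which shows that the signal of \cite{gko} survives for $N\ge3$.

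We obtain such a bound for the {\it wrong-sign scenario} defined as follows:
\begin{itemize}
\item The scalar sector consists of $N$ doublets. Each fermion couples to only one of them.
\item For each doublet with a vacuum value, the relative coupling of the observed boson $h$ is close to $+1$ or $-1$. The value $-1$ occurs at least once. Any other doublet is inert, with no vacuum value and no component in $h$.
\item The quartic potential is invariant under a sign change of all wrong-sign doublets. The quadratic terms are arbitrary, and CP may be violated.
\item The quartic potential is non-negative and respects tree-level unitarity. The vacuum is a neutral local minimum.
\end{itemize}
The third condition holds for every sign pattern if each doublet carries its own softly broken $Z_2$, as in the $Z_2\times Z_2$ three-doublet model \cite{das,c3hdm}. The boson $h$ need not be the lightest scalar. As in \cite{gko}, couplings are taken at tree level and the two-photon amplitude at one loop.

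\section{Precision of the couplings and the two-photon width}

Let $\chi_i$ be the Yukawa coupling of $h$ through the doublet $\Phi_i$, and $\chi_V$ its coupling to $W$ and $Z$, both in SM units. We write
\begin{equation}
|\chi_i-\sigma_i|\le\delta,\qquad \sigma_i=\pm1,\qquad \chi_V=1-\epsilon,
\qquad \delta,\,\epsilon\le0.1 .
\label{acc}
\end{equation}
The $\chi_i$ may be complex, in which case $\delta$ also limits their phases. We call $\delta=0$ the exact case. For the two-photon width we use the 2\% Photon Collider accuracy adopted in \cite{gko}. Throughout, $M_h=125$~GeV and $v=246$~GeV.

The charged scalars $H_a^\pm$ have masses $M_a$ and couplings $-(h/v)\,G_{ab}H_a^-H_b^+$. The smallest mass is called $M$, and we assume $M>M_h/2$. The two-photon amplitude is \cite{hunter}
\begin{equation}
{\cal A}=\chi_VA_W+\chi_tA_t+A_{\rm light}+\frac X3,\qquad
X=\sum_{a=1}^{N-1}\varphi(M_a)\frac{G_{aa}}{2M_a^2},
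\label{amp}
\end{equation}
where $A_W=-8.32$, $A_t=1.84$, and
\[
\varphi(M)=\frac{3(\arcsin^2\sqrt\tau-\tau)}{\tau^2}=1+\frac{8\tau}{15}+\dots,
\qquad \tau=\frac{M_h^2}{4M^2}.
\]
The quantity to be bounded is $X$.

Successive Taylor coefficients of $\arcsin^2\sqrt\tau$ have the ratio $2n^2/[(n+1)(2n+1)]<1$. Those of $\varphi$ are therefore positive and decreasing. It follows that $\varphi$ decreases with $M$, and that
\begin{equation}
\varphi(M)\,(a-b/M^2)\ \mbox{ increases with $M$ if } a\ge0,\ b\ge aM_h^2/4,
\label{mono}
\end{equation}
since all non-constant coefficients in $\tau$ are then non-positive.

\section{$N$-Higgs-Doublet Model}

In terms of $K_{ij}=\Phi_j^\dagger\Phi_i$ the potential is
\[
V=\Tr YK+V_4,\qquad V_4=\tfrac12Z(K,K),\qquad
Z(A,B)=Z_{ij,kl}A_{ji}B_{lk}.
\]
Here $Z$ is a real symmetric form on Hermitian matrices. We define the matrix $\hat Z(A)$ by $\Tr\hat Z(A)B=Z(A,B)$, and use
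\[
\|A\|^2=\Tr A^2,\qquad
[{\bf x},{\bf y}]=\tfrac12({\bf x}{\bf y}^\dagger+{\bf y}{\bf x}^\dagger).
\]
Note that $\|[{\bf x},{\bf y}]\|\le|{\bf x}||{\bf y}|$, and that this norm equals $|{\bf x}||{\bf y}|/\sqrt2$ for orthogonal vectors.

The signs $\sigma_i$ split each vector as ${\bf x}={\bf x}_++{\bf x}_-$. They split each matrix into an even (block-diagonal) part and an odd part. The $Z_2$ symmetry says that $Z({\rm even},{\rm odd})=0$.

Along the direction of $h$ the neutral fields are
\[
\sqrt2\,\Phi_i^0=v_i+f_i\,h/v,\qquad f_i=\chi_iv_i,\qquad |\bff|=|\bv|=v .
\]
The charged mass-squared matrix and its coupling to $h$ are
\[
\MM=Y+\tfrac12\hat Z(\bv\bv^\dagger),\qquad G=\hat Z([\bff,\bv]).
\]
The gradient of $V$ at a neutral field ${\bf z}/\sqrt2$ is $\MM({\bf z})\,{\bf z}$. Hence the conditions that the vacuum is stationary and that $h$ is a mass eigenstate read
\begin{equation}
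\MM\bv=0,\qquad \MM\bff+G\bv=M_h^2\,\bff .
\label{eig}
\end{equation}
They imply that $\bv^\dagger\bff=\chi_Vv^2$ is real. The physical charged scalars span the space orthogonal to $\bv$, where $\MM\ge M^2$.

Equations (\ref{eig}) can also be used to build models. Take real $Z$, $\bv$, $\bff$ with $|\bff|=|\bv|$ and $\bv^\dagger G\bv=M_h^2\bv^\dagger\bff$. Then (\ref{eig}) fixes the action of a symmetric $\MM$ on $\bv$ and $\bff$. Its remaining block is free, and $\MM$ determines $Y$.

For unitarity, introduce the crossed form $\tilde Z(A,B)=Z_{il,kj}A_{ji}B_{lk}$. The high-energy scattering matrices of zero hypercharge are $2Z+\tilde Z$ for isospin 0 and $\tilde Z$ for isospin 1 (see \cite{gi} for $N=2$, and \cite{uni}). Their eigenvalues are bounded in modulus by $\Lambda=8\pi$. Since $2Z=(2Z+\tilde Z)-\tilde Z$, and $Z=\tilde Z$ on a rank-one projector $\bn\bn^\dagger$, we get
\begin{equation}
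|Z(A,B)|\le\Lambda\|A\|\|B\|,\quad
(Z+\tilde Z)(A,A)\le\Lambda\|A\|^2,\quad
Z(\bn\bn^\dagger,\bn\bn^\dagger)\le\frac\Lambda3 .
\label{unit}
\end{equation}

\section{Sum rule and allowed ranges for the couplings}

We show that one combination of charged scalars has a large positive coupling to $h$, and that the negative couplings are limited. Both steps use the vectors
\[
\bp=\tfrac12(\bv+\bff),\qquad \bq=\tfrac12(\bv-\bff).
\]
They are orthogonal, and
\[
|\bq|^2=\tfrac12\epsilon v^2,\qquad |\bp|^2-|\bq|^2=\chi_Vv^2,\qquad
[\bff,\bv]=\bp\bp^\dagger-\bq\bq^\dagger .
\]

{\it The sum rule.} Put $\bu=|\bp|^2\bq-|\bq|^2\bp$ and $w=\bq^\dagger\MM\bq$. Then $\bu\perp\bv$, $|\bu|^2=|\bp|^2|\bq|^2v^2$ and $\bu^\dagger\MM\bu=v^4w$. Equation (\ref{eig}) gives $G\bv=M_h^2\bff+2\MM\bq$. Projecting this on $\bq$ and on $\bp$, with $\gamma=\bq^\dagger G\bp$, we find that $\gamma$ is real and
\[
\bq^\dagger G\bq=2w-M_h^2|\bq|^2-\gamma,\qquad
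\bp^\dagger G\bp=M_h^2|\bp|^2-2w-\gamma .
\]
Therefore
\begin{equation}
\bu^\dagger G\bu=\chi_V\left(2\,\bu^\dagger\MM\bu-M_h^2|\bu|^2\right)-\gamma v^4,
\qquad \gamma=Z([\bff,\bv],[\bp,\bq]).
\label{sum}
\end{equation}

In the exact case $\bp=\bv_+$ and $\bq=\bv_-$. Then $[\bff,\bv]$ is even and $[\bp,\bq]$ is odd, so $\gamma=0$. The soft terms have dropped out for every $N$. For $N=2$ this is the coupling found in \cite{gko} for solutions $B$. For larger $N$ the vector $\bu$ is in general not a mass eigenstate.

{\it Finite errors.} We now prove that there is a nonzero $\bu\perp\bv$ with
\begin{equation}
\tfrac12\bu^\dagger G\bu\ge a\,\bu^\dagger\MM\bu-b\,|\bu|^2,
\label{pos}
\end{equation}
\begin{equation}
a=(1-\delta t)\Big(1-\frac{\epsilon}{1-\delta}\Big),\qquad
b=\frac{1+\delta}{2}M_h^2+\frac{\delta(1+t)}{2}\Lambda v^2 .
\label{ab}
\end{equation}
The parameter $t$ is defined in two cases, and we assume $\delta t<1$.
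\begin{itemize}
\item[(i)] All right-sign doublets with a vacuum value have the same $\chi_i$. Then $t=1$. This includes the exact case, and the case of a single right-sign doublet.
\item[(ii)] Otherwise
\[
t=\frac{\sum|v_i^*Y_{ij}v_j|}{|\sum\Re v_i^*Y_{ij}v_j|},
\]
summed over $\sigma_i=-1$, $\sigma_j=+1$. This measures cancellation among the soft terms. It equals 1 when they are real and of one sign (we also put $t=1$ if they all vanish).
\end{itemize}

For both cases define the odd matrices
\[
B=[\bv_+,\bv_-],\qquad E_+=[\bff_+-\bv_+,\bv_-],\qquad E_-=[\bv_+,\bff_-+\bv_-].
\]
They satisfy $\|B\|=|\bv_+||\bv_-|/\sqrt2$ and $\|E_\pm\|\le\delta\|B\|$. The odd part of $\bv\bv^\dagger/2$ is $B$, and that of $[\bff,\bv]$ is $E_++E_-$.

{\it Case} (i). We estimate $\gamma$ in (\ref{sum}). From (\ref{acc}),
\[
|\bp_-|\le\frac{\delta|\bq|}{2-\delta},\qquad
|\bv_-|\le\frac{|\bq|}{1-\delta/2},\qquad
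|\bv_+|\le\frac{|\bp|}{1-\delta/2}.
\]
The even part of $[\bp,\bq]$ is $[\bp_+,\bq_+]+[\bp_-,\bq_-]$. The second term has norm at most $\delta|\bq|^2/(2-\delta)$. The first is a multiple of a rank-one projector, because $\bp_+$ and $\bq_+$ are parallel. Its trace is minus that of the second term, so it obeys the same bound. Adding the even and odd contributions to $\gamma$ gives
\[
|\gamma|\le\delta\Lambda\left[
\frac{\sqrt2\,|\bq|^2\sqrt{|\bp|^4+|\bq|^4}}{2-\delta}
+\frac{|\bp|^2|\bq|^2}{(1-\delta/2)^2}\right]
\le2\delta\Lambda|\bp|^2|\bq|^2
\]
for $\delta,\epsilon\le0.1$. Thus $|\gamma|v^4\le2\delta\Lambda v^2|\bu|^2$, and (\ref{sum}) implies (\ref{pos}) with $t=1$.

{\it Case} (ii). Here we take instead $\bu=\bv_--s\bv$, with $s=|\bv_-|^2/v^2$. Then
\[
|\bu|^2=s(1-s)v^2=2\|B\|^2/v^2,\qquad \bu^\dagger\MM\bu=-\Tr\MM B .
\]
From $2\epsilon v^2\ge|\bv-\bff|^2\ge(2-\delta)^2sv^2$ we have $\xi\equiv1-2s\ge1-\epsilon/(1-\delta)$. Expanding $\bu$ and using (\ref{eig}),
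\begin{align*}
\bu^\dagger G\bu&=\xi\,\Re\bv_-^\dagger G\bv-\Tr GB+s^2\,\bv^\dagger G\bv,\\
\Re\bv_-^\dagger G\bv&=M_h^2\,\Re\bv_-^\dagger\bff+2\,\bu^\dagger\MM\bu-\Tr\MM(E_+-E_-).
\end{align*}
Inserting the odd parts of $\MM$ and $G$, we obtain the identity
\begin{align}
\bu^\dagger G\bu={}&2\xi\,\bu^\dagger\MM\bu
+M_h^2|\bu|^2\big[(1-s)\bar\chi_-+s\bar\chi_+\big]\nonumber\\
&-\xi\,\Tr Y(E_+-E_-)-Z\big(B,(1+\xi)E_++(1-\xi)E_-\big),
\label{sum2}
\end{align}
where $\bar\chi_\pm=\Re\bv_\pm^\dagger\bff/|\bv_\pm|^2$. The square bracket is at least $-(1+\delta)$. By (\ref{unit}), the last term is at most $\delta\Lambda v^2|\bu|^2$ in modulus. For the soft term,
\[
|\Tr Y(E_+-E_-)|\le2\delta t\,|\Tr YB|
\le2\delta t\left(\bu^\dagger\MM\bu+\tfrac12\Lambda v^2|\bu|^2\right),
\]
because $\Tr YB=\Tr\MM B-Z(B,B)$. These three estimates give (\ref{pos}).

{\it Negative couplings.} That stability and perturbativity limit negative scalar couplings is a familiar idea \cite{abg,sssu}. We need it in the following form. For any orthogonal projector $P$ of rank $k$,
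\begin{equation}
\Tr PG\ge-2\kappa_k,\qquad
\kappa_k=\frac{kv}{2}\sqrt{\frac{\Lambda(M_h^2+\epsilon\Lambda v^2)}{\max(3,k+1)}}
+\frac{\epsilon\Lambda v^2\sqrt k}{4}.
\label{neg}
\end{equation}

To prove this, let $\lambda_p=Z(\bp\bp^\dagger,\bp\bp^\dagger)$, and define $\lambda_q$ and $\lambda_n$ likewise. By (\ref{eig}),
\[
\lambda_p+\lambda_q-2Z(\bp\bp^\dagger,\bq\bq^\dagger)
=\Re\bff^\dagger G\bv=M_h^2v^2-\bff^\dagger\MM\bff .
\]
Since $\lambda_q\ge0$ and $\MM\ge0$, it follows that
\begin{equation}
\lambda_p\le M_h^2v^2+2\Lambda|\bp|^2|\bq|^2\le v^2(M_h^2+\epsilon\Lambda v^2).
\label{lp}
\end{equation}

The fields $\Phi_i=(\sqrt x\,p_i,\sqrt y\,n_i)^T$ give $K=x\,\bp\bp^\dagger+y\,\bn\bn^\dagger$. The condition $V_4\ge0$ for all $x,y\ge0$ then requires $Z(\bp\bp^\dagger,\bn\bn^\dagger)\ge-\sqrt{\lambda_p\lambda_n}$. Average this over unit vectors $\bn$ in the range of $P$. The moments are
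\[
\langle n_jn_i^*\rangle=\frac{P_{ji}}k,\qquad
\langle n_jn_i^*n_ln_k^*\rangle=\frac{P_{ji}P_{lk}+P_{jk}P_{li}}{k(k+1)},
\]
where the subscript $k$ is a matrix index. Hence, by (\ref{unit}),
\[
\langle\lambda_n\rangle=\frac{(Z+\tilde Z)(P,P)}{k(k+1)}\le\frac{\Lambda}{k+1},
\qquad \langle\lambda_n\rangle\le\frac\Lambda3 .
\]
Concavity of the square root gives $Z(\bp\bp^\dagger,P)\ge-k\sqrt{\lambda_p\langle\lambda_n\rangle}$. Finally, $\Tr PG=Z(\bp\bp^\dagger,P)-Z(\bq\bq^\dagger,P)$, and the last term is at most $\Lambda|\bq|^2\sqrt k$ in modulus. With (\ref{lp}) this proves (\ref{neg}).

\section{Distinguishing models via the two-photon coupling}

{\it Main result. In the wrong-sign scenario with $N\ge2$ doublets and $\delta t<1$,}
\begin{equation}
X\ \ge\ X_{\min}=a\,\varphi(M)\left(1-\frac{M_{(N)}^2}{M^2}\right),
\qquad M_{(N)}^2=\frac{b+\kappa_{N-2}}{a},
\label{main}
\end{equation}
{\it with $a$, $b$ and $\kappa$ given by (\ref{ab}) and (\ref{neg}). In the exact case with $\epsilon\to0$, we have $a=1$ and}
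\begin{equation}
M_{(N)}^2=\frac{M_h^2}{2}+\frac{(N-2)M_hv}{2}\sqrt{\frac{8\pi}{\max(3,N-1)}} .
\label{MN}
\end{equation}

For the proof, let $D$ be the matrix with eigenvalues $\varphi(M_a)/M_a^2$ on the space orthogonal to $\bv$, so that $2X=\Tr DG$. With $\bu$ from (\ref{pos}), write
\[
D=\frac{\bu\bu^\dagger}{\bu^\dagger D^{-1}\bu}+D' .
\]
By (\ref{pos}), the first term contributes to $X$ at least
\[
\frac{\sum_c|u_c|^2(aM_c^2-b)}{\sum_c|u_c|^2M_c^2/\varphi(M_c)}
\ge\min_c\varphi(M_c)\Big(a-\frac b{M_c^2}\Big)
=\varphi(M)\Big(a-\frac b{M^2}\Big),
\]
where $c$ labels the mass eigenstates and the last step uses (\ref{mono}).

The remainder $D'$ is non-negative by the Cauchy--Schwarz inequality. It annihilates $D^{-1}\bu$, so its rank is at most $N-2$. Also $D'\le D\le d$, with $d=\varphi(M)/M^2$. Thus $D'=\int_0^dP_y\,dy$, where $P_y$ projects on the eigenvalues of $D'$ above $y$. Since $\kappa_k$ increases with $k$, (\ref{neg}) gives $\frac12\Tr D'G\ge-d\,\kappa_{N-2}$. Adding the two contributions proves (\ref{main}).

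{\it The width.} We take the top quark to have the right sign. A wrong sign would need a Yukawa coupling of at least about $1.4/\sqrt\epsilon$.

Let $N\ge3$ and $M\ge M_{(N)}$. In the SM the real part of (\ref{amp}) is about $-6.5$. Lowering $\chi_V$ only raises it. So does reversing the sign of a light-fermion coupling, since these loops have negative real parts. The amplitude cannot return to the SM magnitude with the opposite sign, which would need $X\approx39$. Indeed, (\ref{unit}) and $M^2\ge\kappa_{N-2}$ give $X\le d\Lambda v^2\sqrt{N-1}/2<26$. Therefore
\begin{equation}
R\equiv\frac{\Gamma_{\gamma\gamma}}{\Gamma_{\gamma\gamma}^{\rm SM}}
\le\left(1-0.05\,X_{\min}+0.3\,\delta\right)^2 .
\label{R}
\end{equation}
We have dropped the absorptive and CP-odd parts, which change $R$ by less than $10^{-3}$ for $\delta\le0.05$. Table~1 evaluates (\ref{main}) and (\ref{R}) in the exact case and for an illustrative choice of errors.

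\begin{table}[htb]
\begin{center}
\begin{tabular}{||c||c|c|c||c|c|c||}
\hline\hline
&\multicolumn{3}{c||}{$\delta=0$, $\epsilon\to0$}
&\multicolumn{3}{c||}{$\delta=0.01$, $\epsilon\le0.003$, $t=1$}\\ \hline
$N$&$M_{(N)}$&$M_{2\%}$&$R_{500}$&$M_{(N)}$&$M_{2\%}$&$R_{500}$\\ \hline
3&229&256&0.922&276&322&0.938\\
4&312&349&0.940&358&417&0.958\\
5&352&394&0.950&399&465&0.970\\
6&382&428&0.959&430&501&0.981\\ \hline\hline
\end{tabular}
\end{center}
\caption{Limits in the wrong-sign scenario, rounded upward (masses in GeV). The charged loops cannot cancel completely for $M>M_{(N)}$. For $M\ge M_{2\%}$ one has $R\le0.98$ (evaluated conservatively with $\varphi=1$). For $M\ge500$~GeV one has $R\le R_{500}$.}
\end{table}

{\it Models that approach the bound.} Let $\Phi_1$ have the right sign and $\Phi_2$ the wrong sign, and add $k=N-2$ inert doublets. Define $n_i=\Phi_i^\dagger\Phi_i$ and the $2\times2$ matrix $Q=\sum_{j\ge3}\Phi_j\Phi_j^\dagger$. Take
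\begin{align*}
V_4={}&\tfrac12\lambda_1n_1^2+\lambda_3n_1n_2-g\,n_1\Tr Q+g(1+\rho)\,\Phi_1^\dagger Q\Phi_1\\
&+\tfrac12\lambda\left[(1+\rho)\Tr Q^2-\rho\,(\Tr Q)^2\right],
\end{align*}
with $g=\sqrt{\lambda_1\lambda}$ and $\lambda=L/\max(3,k+1)$. For $k=1$ choose $\rho=1$ and $L=\Lambda$. For $k\ge2$ choose $\rho=1/(k-1)$ and $L=0.97\Lambda$.

Choose $Y$ so that all charged masses equal $M$, with $M_h\le M\le550$~GeV. Equations (\ref{eig}) then hold with $\chi_1=-\chi_2=1$ if
\[
\lambda_1=\frac{M_h^2(v_1^2-v_2^2)}{v_1^4},\qquad
\lambda_3=\frac{2M^2}{v^2}-\frac{M_h^2}{v_1^2}.
\]
As $v_2\to0$ we have $\epsilon\to0$, $\lambda_1\to0.258$ and $0<\lambda_3\le9.74$. The squared masses of the other neutral scalars tend to $M^2$ and $M^2+g(1+\rho)v^2/2$, so the vacuum is a local minimum.

To check positivity, rotate $\Phi_1$ to the lower component and put $y=Q_{11}$, $z=Q_{22}$. Then
\[
V_4\ge\tfrac12\left(\sqrt{\lambda_1}\,n_1-\sqrt\lambda\,y+\rho\sqrt\lambda\,z\right)^2
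+\tfrac12\lambda(1-\rho^2)z^2\ge0 .
\]

To check unitarity, note that the zero-hypercharge matrices contain the blocks
\[
\begin{pmatrix}3\lambda_1&2\lambda_3&-r_-\\2\lambda_3&0&0\\-r_-&0&L\end{pmatrix},
\qquad
\begin{pmatrix}\lambda_1&r_+\\r_+&L'\end{pmatrix},
\qquad r_\pm=g\sqrt k\,(1\pm\rho).
\]
Here $L'=L$ for $k\ge2$, and $L'=L/3$ for $k=1$. All other eigenvalues, including those of nonzero hypercharge, are at most $\max(\lambda_1,\lambda_3,3g,3\lambda)\le\Lambda$ in modulus. The two blocks obey the bound if
\[
\Lambda-3\lambda_1-\frac{4\lambda_3^2}{\Lambda}\ge\frac{r_-^2}{\Lambda-L},
\qquad \Lambda-\lambda_1\ge\frac{r_+^2}{\Lambda-L'} .
\]
The left sides exceed 9.2 and 24.8. For $k\ge2$ we have $r_-^2\le\lambda_1L$ and $r_+^2\le\frac83\lambda_1L$, so the right sides are below 8.4 and 22.3. For $k=1$ we have $r_-=0$, the entry $L$ decouples, and the second right side is below 1.

Each inert charged scalar has $G_{jj}=-gv_1^2$. Hence
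\[
X\to\varphi(M)\left[1-\frac{M_h^2/2+\sqrt{L/\Lambda}\,\kappa_{N-2}}{M^2}\right].
\]
In the exact case with $\epsilon\to0$, and in this mass range, the bound (\ref{main}) is therefore optimal for $N=3$. For every $N\ge4$, the coefficient $\kappa_{N-2}$ cannot be lowered by more than 1.6\%. The threshold (\ref{MN}) is then optimal to 1\% for $N\le17$, where it lies below 550~GeV.

The extra doublets need not be inert. By the construction following (\ref{eig}), they can be given small vacuum values with $\chi_j=1$, and $X$ changes continuously. These examples concern only our stated assumptions; no collider or flavour limits have been imposed on them.

{\it The parameter $t$ is needed.} Take $N=3$ and $V_4=\frac12\lambda_1n_1^2+\lambda_4|\Phi_1^\dagger\Phi_3|^2$, with $\chi_2=-1$, $\chi_3=1-\delta$ and $v_3=2v_2/\delta$. Fix $\chi_1$ and $\lambda_1$ by the two conditions following (\ref{eig}), and let $v_2\to0$. Then $\bq\simeq v_2(0,1,1)^T$, and $2\MM\bq=G\bv-M_h^2\bff$ gives
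\[
\frac{\bq^\dagger\MM\bq}{|\bq|^2}\to
\frac{(2-\delta)\lambda_4v^2-(2-3\delta)M_h^2}{4\delta}.
\]
If the free element of $\MM$ is large, $M^2$ approaches this value. For $\lambda_4=1$ and $\delta=0.01$ this means $M\approx1.5$~TeV. Yet $G$ tends to zero on the physical states, so $X\to0$. By (\ref{main}), this requires $t$ of order $1/\delta$ or larger. Thus in case (ii) a tuned cancellation among soft terms can hide the wrong sign.

{\it Singlets and other symmetries.} Neutral singlets that couple only to even bilinears add only even terms to $\MM$ and $G$, and replace $|\bff|=v$ by $|\bff|\le v$. The derivation of case (ii) is unchanged. For $N=2$ the estimate (\ref{neg}) is not used, so (\ref{main}) holds with any number of such singlets, with $t$ defined as in (ii).

If $\Phi_1$ is the only right-sign doublet, it suffices to forbid the terms $(\Phi_1^\dagger\Phi_1)(\Phi_1^\dagger\Phi_j)$, $j\ne1$, as the $Z_3$ model of \cite{das} does. The additional terms in $\gamma$ are then
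\[
Z\big([\bff_-,\bv_-],[\bp,\bq]_{\rm odd}\big)+Z\big(E_++E_-,[\bp,\bq]_{\rm even}\big)
={\cal O}(\Lambda|\bp||\bq|^3).
\]
They add ${\cal O}(\sqrt\epsilon\,\Lambda v^2)$ to $b$, and (\ref{MN}) is unchanged.

\section{Conclusion}

The two-photon test of a wrong-sign coupling, found in \cite{gko} for two doublets, extends to any number of doublets with a softly broken $Z_2$. A sum rule makes one combination of charged scalars non-decoupling. The others can cancel it only if some charged scalar is lighter than $M_{(N)}$. In the exact case this threshold is given by (\ref{MN}) and grows only like $N^{1/4}$.

Consider the $Z_2\times Z_2$ three-doublet model with wrong signs for both $b$ and $\tau$, and with arbitrary soft terms. Either the two-photon width is at least 2\% below its SM value, or there is a charged scalar lighter than 256~GeV. With the errors of Table~1 this mass becomes 322~GeV. Such a scalar can be pair-produced in $\gamma\gamma$ collisions through its electric charge alone. If only one of the two signs is wrong, the same numbers hold provided the soft terms do not cancel ($t=1$).

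The result does not cover doublets with a vacuum value whose coupling is far from $\pm1$, or tuned soft terms with $\delta t\ge1$. Higher-order corrections, which grow with the quartic couplings, are not included.

\end{document}
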